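\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ph}{\hat{\mathbf{P}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\omin}{\omega^{\min}}
\newcommand{\omax}{\omega^{\max}}
\newcommand{\vr}{\varrho}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Where does a second class particle go?\\[0.3em]
\large A short proof of a theorem of Bal\'azs and Nagy}
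\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of M.\ Bal\'azs and A.\ L.\ Nagy on the limit law of a second class particle started at a density step. It covers all the models of that theorem: attractive nearest neighbor systems with bounded occupation numbers, and misanthrope processes with bounded rates. The flux need not be convex or concave, and the two densities may come in either order. One summation by parts replaces the signed coupling measure of the original argument. Neither a hydrodynamic limit theorem nor conservation of local equilibrium is used. Instead we compare the height function with straight lines, whose speed is given by the ergodic theorem.
\end{abstract}

\section{Introduction}

Run two copies of an attractive particle system on $\Z$ with the same randomness, and give one of them an extra particle at the origin. The discrepancy between the copies is called a second class particle. If the initial density is $\vr$ on its left and $\la$ on its right, it picks a macroscopic velocity, which may be random. P.\ A.\ Ferrari and C.\ Kipnis \cite{FK} found the law of this velocity for the totally asymmetric simple exclusion process (TASEP). M.\ Bal\'azs and A.\ L.\ Nagy \cite[Theorem 1]{BN} showed that the answer has the same form in a wide class of models, once the occupation number at the origin is suitably randomized. The limiting distribution function is an affine function of the entropy solution of the hydrodynamic equation.

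Their proof has three layers. First, a signed coupling measure and two computations of a current express the law of the second class particle through the mean density profile. Second, the hydrodynamic limit is quoted: from F.\ Rezakhanlou \cite{R91}, who uses microscopic entropy inequalities, and from C.\ Bahadoran, H.\ Guiol, K.\ Ravishankar and E.\ Saada \cite{BGRS}, who use Riemann problems between equilibria and a Glimm-type scheme. Third, an argument of C.\ Landim \cite{L} upgrades this limit to local equilibrium.

Here the first layer becomes a summation by parts. The third is not needed, because the first already makes the mean profile monotone. These two steps take about a page, and they suffice for a reader willing to quote hydrodynamics. Our main point is that the second layer can be replaced too, by one elementary argument for both classes of models:
\begin{enumerate}
\item[(i)] the dynamics preserves the order of height functions;
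\item[(ii)] a flat height function of slope $-r$ rises at speed $G(r)$, the flux;
\item[(iii)] the wedge corresponding to a step is bounded on one side by such lines, and on the other side, for a short time, by the tangent lines of a rounded wedge.
\end{enumerate}
Beyond textbook probability we quote two facts, which describe the objects in the statement of the theorem. One lists the equilibria that define $G$, and the other is the classical formula for the entropy solution. Neither concerns a particle system out of equilibrium.

\bigskip
\noindent\emph{Earlier results.}
Comparing a step with its translate is the idea of \cite{FK}. The initial distribution and Proposition \ref{prop:law} are due to \cite{BN}, where it is also noted, after the proof of Theorem 5, that the signed coupling can be applied directly to occupation numbers. Our summation by parts is a lattice form of the probabilistic mean value theorem of A.\ Di Crescenzo \cite{DC}.

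Comparison with equilibria and the use of time averaged laws go back to E.\ D.\ Andjel and M.\ E.\ Vares \cite{AV}, and were developed in \cite{BGRS}. The closest relative of our treatment of heights is \cite{R01}, which handles nearest neighbor $K$-exclusion through monotone height functions and a characterization of Hamilton--Jacobi semigroups. Step (iii) is an explicit instance of the principle of G.\ Barles and P.\ E.\ Souganidis \cite{BS} that monotone consistent schemes converge. Arguments of that kind have been applied to growth models, for example in \cite{LT,Le}. For a wedge no theory of viscosity solutions is required. The averaging at the end of step (ii) is borrowed from proofs of semi-uniform ergodic theorems, see \cite{SS}.

More is known for special models. P.\ A.\ Ferrari \cite{F} gave a self-contained account of hydrodynamics and second class particles for the TASEP. For simple exclusion, almost sure convergence was proved in \cite{MG,ACG}, and general initial data in the rarefaction fan were treated in \cite{CP,BD}. These works rely on structure that the present class of models lacks.

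\bigskip
\noindent\emph{Organization of the paper.}
Section \ref{sec:models} defines the models and Section \ref{sec:main} states the theorem. The two propositions behind it are in Section \ref{sec:add}, and the two quoted facts are in Section \ref{sec:flux}. All proofs are in Section \ref{sec:proofs}.

\section{Models}\label{sec:models}

\subsection{State space and initial distribution}

Let $-\infty\le\omin<\omax\le\infty$ be integers or infinite, and put $\Ic=\Z\cap[\omin,\omax]$. Configurations are elements $\om=(\om_k)_{k\in\Z}$ of $\Ic^\Z$. Fix probability measures $\nu^\vr$ and $\nu^\la$ on $\Ic$ with finite means $\vr\ne\la$. We assume that the one with the larger mean stochastically dominates the other; this is Assumption 1 of \cite{BN}. The \emph{step distribution} $\sigma^{\vr,\la}$ is the product measure with marginal $\nu^\vr$ at the sites $k\le0$ and $\nu^\la$ at the sites $k\ge1$. We also set
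\begin{equation}\label{eq:w}
w(y)=\frac{\nu^\vr\{z:z>y\}-\nu^\la\{z:z>y\}}{\vr-\la}\qquad(y\in\Ic,\ y<\omax).
\end{equation}
These weights are non-negative and sum to one (take $g(y)=y$ in \eqref{eq:abel} below).

\subsection{Dynamics and heights}

A particle jumps from $k$ to $k+1$ at rate $p(\om_k,\om_{k+1})$, and from $k+1$ to $k$ at rate $q(\om_k,\om_{k+1})$. A rate is positive exactly when the jump keeps the configuration in $\Ic^\Z$, except that one of $p,q$ may vanish identically. The system is \emph{attractive}: $p$ is non-decreasing in its first variable and non-increasing in its second, and the reverse holds for $q$. Both rates are bounded by a constant $M$.

We build all processes from the same independent Poisson clocks. Clock $k$ rings at rate $2M$, and each ring carries an independent mark $\zeta$, uniform on $[-M,M]$. At a ring, a particle jumps from $k$ to $k+1$ if $0<\zeta\le p(\om_k,\om_{k+1})$, and from $k+1$ to $k$ if $-q(\om_k,\om_{k+1})\le\zeta<0$. This realizes the \emph{basic coupling}, which preserves the sitewise order of configurations.

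A \emph{height function} of $\om$ is an integer sequence $h$ with $\om_k=h_{k-1}-h_k$. It evolves by letting $h_k$ increase by one at each jump from $k$ to $k+1$, and decrease by one at each jump back. In particular,
\begin{equation}\label{eq:poisson}
|h_k(t)-h_k(s)|\ \text{ is at most the number of rings of clock $k$ in $(s,t]$.}
\end{equation}

\subsection{The second class particle}

Let $\eta(0)$ have independent coordinates, with law $\nu^\vr$ for $k<0$, law $w$ for $k=0$ and law $\nu^\la$ for $k>0$. Couple it with the process started from $\eta(0)+\delta_0$, where $\delta_k$ denotes one particle at $k$. The initial law of this pair is the measure $\hat\mu^{\vr,\la}$ of \cite{BN}, and we write $\Ph$ for the law of the coupled process. By attractiveness, a ring either leaves the discrepancy in place or moves it to a neighboring site. So the second process equals $\eta(t)+\delta_{Q(t)}$ for a site $Q(t)$, the position of the \emph{second class particle}.

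\section{Main result}\label{sec:main}

We consider two classes of models.
\begin{itemize}
\item[(A)] The set $\Ic$ is finite.
\item[(B)] For each $r$ in the closed interval between $\la$ and $\vr$ there is a stationary i.i.d.\ law $\pi^r$ with mean $r$, and these laws increase stochastically with $r$.
\end{itemize}
The flux $G$ is defined in Section \ref{sec:flux}.

\begin{theorem}[Bal\'azs and Nagy]\label{thm:main}
Assume (A) or (B). Let $u$ be the entropy solution of $\partial_tu+\partial_xG(u)=0$ with $u(x,0)=\vr\ind\{x\le0\}+\la\ind\{x>0\}$. Then for every $t>0$ and every continuity point $x$ of $u(\cdot,t)$,
\[
\lim_{N\to\infty}\Ph\Big\{\frac{Q(Nt)}N\le x\Big\}=\frac{\vr-u(x,t)}{\vr-\la}.
\]
\end{theorem}

Case (A) is the first case of \cite[Theorem 1]{BN}. The second case there is a misanthrope process with bounded rates, with $\nu^\vr$ and $\nu^\la$ stationary marginals. The stationary marginals of such a process form an exponential family. They are stochastically ordered and their means fill an interval, so (B) holds. We do not need $\nu^\vr$ and $\nu^\la$ themselves to be stationary, an extension indicated in a remark of \cite{BN}.

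\section{Additional results}\label{sec:add}

Start a single process from $\sigma^{\vr,\la}$, with $h_0(0)=0$, and write
\[
m_n(t)=\E\,\om_n(t),\qquad h^N(x,t)=\frac1N\,h_{\fl{Nx}}(Nt).
\]
Theorem \ref{thm:main} combines an exact formula for $m_n(t)$, which is \cite[Theorem 4]{BN}, with a law of large numbers for $h^N$.

\begin{proposition}[Law of the second class particle]\label{prop:law}
For all $n\in\Z$ and $t\ge0$,
\[
\Ph\{Q(t)\le n\}=\frac{\vr-m_{n+1}(t)}{\vr-\la}.
\]
\end{proposition}

\begin{proposition}[Growth of the wedge]\label{prop:wedge}
Assume (A) or (B). For all $x\in\R$ and $t>0$, the variable $h^N(x,t)$ converges in $L^1$ to
\begin{equation}\label{eq:U}
U(x,t)=
\begin{cases}
\max_{\la\le r\le\vr}\,\{tG(r)-rx\}&\text{if }\vr>\la,\\
\min_{\vr\le r\le\la}\,\{tG(r)-rx\}&\text{if }\vr<\la.
\end{cases}
\end{equation}
\end{proposition}

\section{The flux and the entropy solution}\label{sec:flux}

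We say that a configuration, or its height function, \emph{has density $r$} if $h_k=-rk+o(|k|)$ as $k\to\pm\infty$. In case (B), let $\Rc$ be the closed interval between $\la$ and $\vr$. For $r\in\Rc$, the strong law shows that $\pi^r$-almost every configuration has density $r$. In case (A) the equilibria are not explicit, and the definition of $G$ rests on the following description.

\begin{fact}[{\cite[Proposition 3.1]{BGRS}; see also \cite[Sections 3 and 5]{BGRS14}}]\label{fact:eq}
Let $\Ic$ be finite. The translation invariant stationary laws are the mixtures of a family $(\pi^r)_{r\in\Rc}$, where $\Rc\subset[\omin,\omax]$ is closed and contains both endpoints. The family increases stochastically with $r$, and $\pi^r$-almost every configuration has density $r$.
\end{fact}

(The references use averages over symmetric intervals. By the ergodic theorem, one-sided averages have the same limit.) In both cases the \emph{flux} is
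\[
G(r)=\E_{\pi^r}\big[p(\om_0,\om_1)-q(\om_0,\om_1)\big]\qquad(r\in\Rc),
\]
and it is interpolated linearly across the gaps of $\Rc$, if there are any. An ordered coupling of $\pi^r$ and $\pi^{r'}$ disagrees at a given site with probability at most $|r-r'|$, so $G$ is Lipschitz.

The second fact is deterministic and goes back to E.\ Hopf \cite{H} and S.\ Osher \cite{O}.

\begin{fact}[{see \cite[Proposition 4.1]{BGRS}}]\label{fact:pde}
Let $G$ be Lipschitz and $t>0$. For all but countably many $x$, the extremum in \eqref{eq:U} is attained at a unique $r$, and this $r$ is the entropy solution $u(x,t)$.
\end{fact}

The function $U(\cdot,t)$ is convex or concave, and an optimal $r$ at $x$ gives a supporting line of slope $-r$ there. Hence
\begin{equation}\label{eq:uU}
\int_a^bu(x,t)\di x=U(a,t)-U(b,t)\qquad(a<b).
\end{equation}

\section{Proofs}\label{sec:proofs}

\subsection{The exact formula}

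\begin{proof}[Proof of Proposition \ref{prop:law}]
Every $g:\Ic\to\R$ with bounded increments satisfies
\begin{equation}\label{eq:abel}
\int g\di\nu^\vr-\int g\di\nu^\la=(\vr-\la)\sum_yw(y)\big(g(y+1)-g(y)\big).
\end{equation}
To see this, fix $z_0\in\Ic$ and integrate
\[
g(z)-g(z_0)=\sum_y\big(g(y+1)-g(y)\big)\big(\ind\{z>y\}-\ind\{z_0>y\}\big)
\]
against both measures. Fubini's theorem applies because their means are finite.

Let $g(y)$ be the mean of $\om_n(t)$ when the origin starts with $y$ particles and the other sites start as under $\sigma^{\vr,\la}$. Then $g(y+1)-g(y)$ is the probability that a second class particle placed on top of these $y$ particles is at $n$ at time $t$. Clearly $\int g\di\nu^\vr=m_n(t)$. Giving the origin the law $\nu^\la$ moves the step one site to the left, so $\int g\di\nu^\la=m_{n+1}(t)$. Thus \eqref{eq:abel} reads
\[
m_n(t)-m_{n+1}(t)=(\vr-\la)\,\Ph\{Q(t)=n\}.
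\]
It follows that $m_{n+1}(t)+(\vr-\la)\Ph\{Q(t)\le n\}$ does not depend on $n$, and equals $\lim_{n\to-\infty}m_n(t)$. This limit is $\vr$, since by \eqref{eq:poisson} the sum $\sum_{-L<n\le0}m_n(t)$ differs from $\vr L$ by at most $4Mt$ for every $L$.
\end{proof}

\subsection{Flat height functions}

Put $V=3M$.

\begin{lemma}[Comparison]\label{lem:comp}
Let $i\le j$ be integers. With probability tending to one as $t\to\infty$, uniformly in $i$ and $j$, the clocks are such that any two height processes satisfy
\[
\max_{i\le k\le j}\big(h_k(t)-h'_k(t)\big)\le\max_{i-Vt\le k\le j+Vt}\big(h_k(0)-h'_k(0)\big).
\]
\end{lemma}

\begin{proof}
Adding an integer to $h'$, we may assume that the right-hand side is zero. Place a marker at each end of the larger interval, and move it one step inward whenever the clock at its position rings. The markers move at rate $2M<V$, so with probability tending to one neither reaches $[i,j]$ by time $t$.

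We claim that $h\le h'$ persists on the closed interval between the markers. Only a ring at some $k$ strictly between them needs checking. If $h_k<h'_k$, the difference changes by at most one, since a mark cannot move the two heights in opposite directions. If $h_k=h'_k$, the inequalities at $k\pm1$ give $\om_k\le\om'_k$ and $\om_{k+1}\ge\om'_{k+1}$. By attractiveness, $h'_k$ then rises whenever $h_k$ does, and $h_k$ falls whenever $h'_k$ does.
\end{proof}

For random variables, $o(t)$ will mean that the ratio to $t$ tends to zero in probability.

\begin{lemma}[Speed of a line]\label{lem:flat}
Assume (A) or (B), and let $r$ lie in the closed interval between $\la$ and $\vr$. If $h(0)$ has density $r$ almost surely, then for every $A>0$,
\begin{equation}\label{eq:flat}
\max_{|k|\le At}\big|h_k(t)+rk-tG(r)\big|=o(t).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:comp}, any two processes started with density $r$ satisfy
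\begin{equation}\label{eq:forget}
\max_{|k|\le At}|h_k(t)-h'_k(t)|=o(t).
\end{equation}
So it is enough to prove \eqref{eq:flat} for one initial law of our choice, with $h_0(0)=0$.

\smallskip
\emph{Case 1: $r\in\Rc$.} Start from $\pi^r$. Then $h_0(t)$ has stationary increments, and by the ergodic theorem $h_0(t)/t$ converges to a variable $Z$ with mean $G(r)$. At any fixed time $T$ the heights still have density $r$. By \eqref{eq:forget}, resetting them to $\fl{-rk}$ at time $T$ does not change $Z$. So $Z$ depends only on the clocks after time $T$, for every $T$, and Kolmogorov's zero-one law gives $Z=G(r)$. Since $\om(t)$ has law $\pi^r$, we also have $\max_{|k|\le At}|h_k(t)-h_0(t)+rk|=o(t)$. This proves \eqref{eq:flat}.

\smallskip
\emph{Case 2: $r$ lies in a gap $(a,b)$ of $\Rc$, with $a,b\in\Rc$.} This occurs only under (A), so $K=\max_{y\in\Ic}|y|$ is finite. Write $G(r')=c+vr'$ for $r'\in[a,b]$, and put
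\[
X(t)=h_{\fl{vt}}(t)-ct,\qquad D_L(\om)=\E_\om|X(L)|,
\]
where $\E_\om$ refers to the process started from $\om$. By \eqref{eq:poisson} and the marker argument above, $D_L$ is continuous on the compact space $\Ic^\Z$. By Case 1, with uniform integrability from \eqref{eq:poisson}, its means $\pi^a(D_L)$ and $\pi^b(D_L)$ are both $o(L)$.

Take a translation invariant ordered coupling of $\pi^a$ and $\pi^b$; one is obtained as a weak limit of averaged translates of any ordered coupling. Independently at each site, select the upper value with probability $(r-a)/(b-a)$, and the lower value otherwise. We start from the resulting configuration, which has density $r$. Its law $\kappa_s$ at time $s$ is translation invariant and lies stochastically between $\pi^a$ and $\pi^b$. Any limit point of $t^{-1}\int_0^t\kappa_s\di s$ as $t\to\infty$ has the same two properties, and is stationary. Its density lies in $[a,b]$ almost surely, so by Fact \ref{fact:eq} it is a mixture of $\pi^a$ and $\pi^b$ alone.

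The Markov property and translation invariance give
\[
\E|X(s+L)-X(s)|\le\kappa_s(D_L)+K,
\]
where $K$ accounts for rounding. For fixed $L$, the difference
\[
LX(t)-\int_0^t\big(X(s+L)-X(s)\big)\di s=\int_0^L\big(X(s)+X(t)-X(t+s)\big)\di s
\]
is bounded in $L^1$ uniformly in $t$. Therefore
\[
\limsup_{t\to\infty}\frac{\E|X(t)|}t\le\frac{\max\{\pi^a(D_L),\pi^b(D_L)\}+K}L,
\]
and letting $L\to\infty$ shows that $X(t)=o(t)$. For fixed $x$, translation invariance now gives
\[
h_{\fl{xt}}(t)=h_{\fl{xt}-\fl{vt}}(0)+ct+o(t)=t\big(G(r)-rx\big)+o(t).
\]
Since heights are $K$-Lipschitz in $k$, this holds uniformly over $|x|\le A$.
\end{proof}

\subsection{The wedge}

\begin{proof}[Proof of Proposition \ref{prop:wedge}]
The process $-\om$ satisfies our assumptions, with right and left rates $q(-y,-z)$ and $p(-y,-z)$, heights $-h$ and flux $-G(-r)$. We may therefore assume $\vr>\la$. By the law of large numbers, $h^N(\cdot,0)\to U(\cdot,0)$ locally uniformly almost surely, and pointwise in $L^1$. By \eqref{eq:poisson}, $h^N(x,t)-h^N(x,0)$ is bounded in $L^2$. So it suffices to prove convergence in probability.

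Write $h^N(x,s)\lesssim f(x)$ on an interval $J$ if $\sup_{x\in J}\big(h^N(x,s)-f(x)\big)^+\to0$ in probability, and define $\gtrsim$ likewise. Let $r\in[\la,\vr]$, $s\ge0$, $\delta>0$ and $\alpha,x_0\in\R$. Compare $h$ with the process started from $\fl{-rk}$ at time $Ns$. Lemmas \ref{lem:comp} and \ref{lem:flat} show that
\begin{equation}\label{eq:barrier}
\begin{aligned}
&\text{if}&h^N(x,s)&\lesssim\alpha-rx&&\text{on }|x-x_0|\le(V+1)\delta,\\
&\text{then}&h^N(x,s+\delta)&\lesssim\alpha-rx+\delta G(r)&&\text{on }|x-x_0|\le\delta,
\end{aligned}
\end{equation}
and that the same holds with $\gtrsim$.

\smallskip
\emph{Lower bound.} For each $r\in[\la,\vr]$ we have $h^N(x,0)\gtrsim-rx$ on every compact interval. Taking $s=0$ and $\delta=t$ gives $h^N(x,t)\gtrsim tG(r)-rx$. Now choose $r$ optimally.

\smallskip
\emph{Upper bound.} Let $\bar G$ be the least concave majorant of $G$ on $[\la,\vr]$. Replacing $G$ by $\bar G$ does not change $U$, as the two have the same affine majorants. For $\eps>0$ define the rounded wedge
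\[
\phi(x,s)=\max_{\la\le r\le\vr}\big\{s\bar G(r)-rx-\eps r^2\big\}.
\]
Then $\phi\le U\le\phi+C\eps$, where $C=\max\{\la^2,\vr^2\}$.

Fix $(x_0,s)$, let $r_0$ be the maximizer there, and let $\ell(x)=\phi(x_0,s)-r_0(x-x_0)$ be the tangent line. The expression in braces is a concave function of $r$ minus $\eps r^2$, so at $x=x_0$ it is at most $\phi(x_0,s)-\eps(r-r_0)^2$. Consequently
\begin{equation}\label{eq:space}
\phi(x,s)\le\ell(x)+\max_r\big\{-(r-r_0)(x-x_0)-\eps(r-r_0)^2\big\}\le\ell(x)+\frac{(x-x_0)^2}{4\eps}.
\end{equation}
Taking $r=r_0$ in the definition of $\phi(x,s+\delta)$ gives
\begin{equation}\label{eq:time}
\ell(x)+\delta G(r_0)\le\phi(x,s+\delta).
\end{equation}

Suppose that $h^N(x,s)\lesssim\phi(x,s)+\beta$ on every compact interval, for some constant $\beta$. Applying \eqref{eq:space}, \eqref{eq:barrier} and \eqref{eq:time} in turn, we get
\[
h^N(x,s+\delta)\lesssim\phi(x,s+\delta)+\beta+\frac{(V+1)^2\delta^2}{4\eps}
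\]
on $|x-x_0|\le\delta$. As $x_0$ is arbitrary, a finite covering extends this to every compact interval. Start at $s=0$ with $\beta=C\eps$, and take $n$ steps of length $\delta=t/n$. The result is
\[
h^N(x,t)\lesssim U(x,t)+C\eps+\frac{(V+1)^2t^2}{4\eps n}.
\]
Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{The limit law}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $F_N(x)=\Ph\{Q(Nt)\le Nx\}$ and $F(x)=(\vr-u(x,t))/(\vr-\la)$. By Proposition \ref{prop:law},
\[
F_N(x)=\frac{\vr-m_{\fl{Nx}+1}(Nt)}{\vr-\la}.
\]
In particular all $m_n(Nt)$ lie between $\la$ and $\vr$. For $a<b$, Proposition \ref{prop:wedge} and \eqref{eq:uU} give
\begin{equation}\label{eq:mean}
\int_a^bm_{\fl{Nx}+1}(Nt)\di x=\E\big[h^N(a,t)-h^N(b,t)\big]+O(1/N)\longrightarrow\int_a^bu(x,t)\di x.
\end{equation}
Thus $\int_a^bF_N\to\int_a^bF$. Since each $F_N$ is non-decreasing, for every $\delta>0$ we have
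\[
\frac1\delta\int_{x-\delta}^xF\le\liminf_{N\to\infty}F_N(x)\le\limsup_{N\to\infty}F_N(x)\le\frac1\delta\int_x^{x+\delta}F.
\]
If $u(\cdot,t)$ is continuous at $x$, both outer terms tend to $F(x)$ as $\delta\to0$.
\end{proof}

\begin{remark}
The two lemmas and Proposition \ref{prop:wedge} serve only to establish \eqref{eq:mean}. If one quotes the hydrodynamic limit for this, as in \cite{BN}, the first and last proofs of this section are the whole argument. The theorems of \cite{R91,BGRS} also cover longer jumps and general initial profiles, which Theorem \ref{thm:main} does not require and which we have not treated.
\end{remark}

\end{document}
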